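# A proof of antiferromagnetic spin polarons in the triangular Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile dopant in a Mott insulator rearranges the spins around it. On the triangular lattice, quantum gas microscopy has found antiferromagnetic correlations next to holes and ferromagnetic correlations next to doublons [1,2]. The antiferromagnetic sign has so far rested on measurements, small clusters and numerics. Here we prove it for the two-dimensional Hubbard model in the thermodynamic limit, at nonzero hole density $\delta$ and finite repulsion $U$. For $(t/U)^2\ll\delta\ll1$ and $0\le T\ll t$, two spins sharing a triangle with a hole form a singlet with probability at least $1/3$, compared with $1/4$ for uncorrelated spins. This holds for any ratio of superexchange to $T$ or to $\delta t$. The proof uses an operator inequality that bounds the singlet probability by the kinetic energy of the holes. We also show that the connected three-point correlator per hole has a dilute strong-coupling limit at each $T>0$. This limit is negative for $T\le t/1400$ and for $T\ge0.9\,t$.

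---

Kinetic magnetism arises when the motion of dopants selects a spin configuration. For unfrustrated motion it has a rigorous basis. Nagaoka proved that one dopant at infinite repulsion polarizes the ground state [3], and Aizenman and Lieb extended this tendency to positive temperature [4]. Both arguments need all paths of the dopant to contribute with the same sign. That condition holds for a doublon on the triangular lattice and fails for a hole.

Haerter and Shastry found by exact diagonalization that a hole favours antiferromagnetism instead [5]. Density-matrix renormalization group calculations support this for one hole [6] and at finite doping [7], and path sampling supports it at positive temperature [8]. Prichard *et al.* imaged the resulting polaron through a hole–spin–spin correlator and explained its sign with one triangular plaquette [1]. Exact ground states are known when simplices share only corners, as on cactus, sawtooth and pyrochlore lattices [9–12]. On the triangular lattice, exact results concern nearly polarized states [13,14]. We know of no earlier proof of the antiferromagnetic sign there, where triangles share edges and their preferences conflict.

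We show that the plaquette argument survives on the full lattice as an inequality. A hole can have kinetic energy below $-15t/4$ only if its neighbours are antiferromagnetically correlated, and an explicit state has energy below $-4t$. Free-energy estimates then carry this conclusion to nonzero doping, finite $U$ and positive temperature.

## Itinerant Polarons and Kinetic Energy

We consider

$$H=-t\sum_{\langle ij\rangle,\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.}\big)+UD,\qquad t>0,$$

on a periodic $L\times L$ triangular lattice with $N=L^2$ sites and $N-M$ fermions. Here $D$ counts doublons, and $U=\infty$ is allowed. The hole doping is $\delta=M/N>0$, and the superexchange is $J=4t^2/U$.

Let $h_i$ project onto an empty site, and put $N_h=\sum_ih_i=M+D$. Let $\Pi_{jk}$ project onto the singlet of two singly occupied sites. Spins are normalized as in Ref. [1], so $S^z_i=n_{i\uparrow}-n_{i\downarrow}$. Define

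$$Q=\frac16\sum_{(i;jk)}h_i\Pi_{jk},\qquad W=\frac1{18}\sum_{(i;jk)}h_i\,\mathbf S_j\cdot\mathbf S_k,$$

where the sums run over all sites $i$ and the six triangles $ijk$ at each site. Thus $\langle Q\rangle/\langle N_h\rangle$ is the singlet probability next to a hole. Let $K$ be the part of the hopping that exchanges a hole with a singly occupied site.

**Proposition 1.** *On the full Hubbard Hilbert space,*

$$K\ge-3t\,(N_h+Q),\qquad W\le\frac53N_h+\frac{4}{9t}K.\tag{1}$$

Both bounds are attained by a hole at the bottom of the polarized band, with energy $-3t$. They assume nothing about $U$, doping or equilibrium. In particular, any state with $\langle K\rangle<-\frac{15}{4}t\langle N_h\rangle$ has $\langle W\rangle<0$.

Bounding a Hamiltonian by its clusters goes back to Anderson [15], and it underlies the solutions on corner-sharing lattices [9–11]. We keep the singlet term in the cluster bound and read the result as a bound on correlations, so the cluster bound need not be attained.

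**Proposition 2.** *Let $U=\infty$ and $M=1$.*

*(a) If $L\ge6$ is a multiple of 3, there is a state with energy $-\frac{829}{207}t<-4t$.*

*(b) On an open $(m+2)\times(m+2)$ block there is a state with energy at most $\big(-\frac{829}{207}+\frac{23.4}{m^2}\big)t$.*

The state dresses the honeycomb state of Moessner and Sondhi [16], which has energy $-3t$. Part (a) and Eq. (1) already determine the sign in the problem studied by Haerter and Shastry. On all these tori, **every** one-hole ground state satisfies

$$\langle Q\rangle\ge\frac{208}{621}>\frac13,\qquad\langle W\rangle\le-\frac{211}{1863}<-\frac19 .$$

## Polaron Correlations at Nonzero Doping

From now on, $\langle\cdot\rangle$ is the canonical Gibbs state. At $T=0$ it is the equal mixture of all ground states. For a triangle $ijk$, the bare and connected correlators per dopant are

$$B=\frac{\langle h_iS^z_jS^z_k\rangle}{\delta}=\frac{\langle W\rangle}{M},\qquad C=B-\frac{\langle h_i\rangle\langle S^z_jS^z_k\rangle}{\delta}.$$

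The second expression for $B$ follows from spin and lattice symmetry. The quantity $C$ is the nearest-bond correlator $C^{(3)}_h$ of Ref. [1], divided by the hole doping. We take $L\to\infty$ first, at fixed $\delta>0$, and all statements apply to every limit point. The small parameter is

$$\eta=\max\Big\{\delta,\ \frac{t^2}{U^2\delta}\Big\}.$$

Its second entry requires doped holes to outnumber the holes in virtual doublon–hole pairs.

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ such that, for $\eta\le\varepsilon$ and $0\le T\le\varepsilon t$,*

$$\frac{\langle h_i\Pi_{jk}\rangle}{\langle h_i\rangle}\ge\frac13,\qquad B\le-\frac19 .$$

*At $U=\infty$, one has $B\le-0.002$ whenever $\delta<1/256$ and $0\le T\le t/1400$.*

The theorem includes $J=0$. It also includes $J\gg\delta t$, where the total exchange energy greatly exceeds the total kinetic energy of the holes. We need no information about the ground state of the Heisenberg antiferromagnet, because its free energy cancels between the upper and lower bounds.

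## Kinetic vs. Background Correlations

The bare correlator can include a contribution from the spin background, which the connected correlator removes. To identify the limit of both, let $\tau(X)$ be the diagonal element of $X$ for one hole at the origin of the infinite $U=\infty$ lattice, averaged over all spin configurations. Define

$$\Gamma(T)=\frac{\tau(We^{-K/T})}{\tau(e^{-K/T})}.$$

Both power series converge at every $T>0$.

**Theorem 2.** *For every fixed $T>0$, both $B$ and $C$ tend to $\Gamma(T)$ as $\eta\to0$. Moreover,*

$$\Gamma(T)<0\quad\text{for }T\ge0.9\,t\text{ and for }T\le t/1400,$$

*and $\Gamma(T)\le-1/9$ for $T\le\varepsilon t$. For particle doping, the corresponding doublon correlators per dopant have a strictly positive limit at every $T>0$.*

The limit contains no superexchange, so the negative connected signal is kinetic in origin. The upper window includes $T=0.94(4)\,t$, the temperature of the most strongly coupled data in Ref. [1]. Positivity for a single doublon is the mechanism of Ref. [4], and we include it for comparison.

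## Outlook

We have proved that holes in the isotropic triangular Hubbard model carry antiferromagnetic correlations at nonzero density and finite repulsion. By Eq. (1), any improved variational energy strengthens the bound on these correlations. The constant $1/3$ is not expected to be optimal, since the data of Ref. [5] correspond to a singlet probability near $0.59$.

The results have three limitations. The sign of $\Gamma$ for $t/1400<T<0.9\,t$ remains unproved. The thresholds on $\eta$ are small, and we do not claim that they reach the experimental coupling $U/t\approx12$. Finally, the argument is local and does not establish $120^\circ$ long-range order or the total spin of the ground state.

## Methods

We set $t=1$. The letter $\kappa$ denotes absolute constants. Note that $U^{-2}\le\eta\delta$, so $U^{-1}\le\eta$. At $U=\infty$ one sets $D=J=0$ and omits all terms containing $U$.

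### Plaquette inequality

In the one-hole basis $c_{i\uparrow}\prod_jc^\dagger_{js_j}|0\rangle$, with $s_i=\uparrow$ and a fixed ordering of sites, each hop exchanges the hole with a spin and has amplitude $+1$ [17].

Let $K_\triangle$ be the part of $K$ on one triangle, let $N_\triangle$ be its hole number, and put $Q_\triangle=\sum_{i\in\triangle}h_i\Pi_{jk}$. The operator $K_\triangle$ conserves $N_\triangle$ and the doublon positions. It is nonzero in three cases.

- **One hole and two spins.** Here $K_\triangle=R+R^{-1}$, where $R$ moves the hole one step around the triangle. The operator $R^3$ exchanges the spins. The eigenvalues are therefore $(2,-1,-1)$ for a triplet and $(-2,1,1)$ for the singlet, onto which $Q_\triangle$ projects.
- **Two holes and one spin.** The lowest eigenvalue is $-2$.
- **One hole, one spin and one doublon.** The eigenvalues are $\pm1$.

In every case $K_\triangle\ge-N_\triangle-Q_\triangle$. Each bond belongs to two triangles and each site to six, so summing gives $2K\ge-6N_h-6Q$.

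Also, $\mathbf S_j\cdot\mathbf S_k\le1-4\Pi_{jk}$, which gives $3W\le N_h-4Q$. Eliminating $Q$ completes the proof of Proposition 1. ∎

### Trial state

Put down spins on one of the three sublattices, whose sites we call centres. Put up spins on the remaining honeycomb, and let $\chi=\pm1$ label its two sublattices. Each centre $o$ is surrounded by a ring of six honeycomb sites. We superpose the following orthonormal modifications of this background.

| Type | Configuration | Amplitude | Number per three-site cell |
|---|---|---|---|
| I | hole on honeycomb site $i$ | $\chi(i)\,a$ | 2 |
| II | hole at $o$, down spin on ring site $i$ | $\chi(i)\,b$ | 6 |
| III | up spin at $o$, down spin on ring site $i$, hole $r=1,2,3$ steps from $i$ along the ring | $\chi(i)\,d_r$ | 12, 12, 6 |

Per cell, the pairs of these configurations joined by one hop, and their amplitude products, are:

- I–I: three pairs with $-a^2$.
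- I–II: six pairs with $ab$.
- II–III: 12, 12 and 6 pairs with $bd_1$, $bd_2$ and $bd_3$.
- III–III, moving an up spin along the ring: 12 pairs with $d_1d_2$ and 12 with $d_2d_3$.
- III–III, exchanging the hole and the down spin: six pairs with $-d_1^2$.

All other hops leave the set. For $(a,b,d_1,d_2,d_3)=(21,-7,2,1,1)$, the squared norm and the energy per cell are

$$2a^2+6b^2+12d_1^2+12d_2^2+6d_3^2=1242,$$

$$2\big[-3a^2+6ab+b(12d_1+12d_2+6d_3)+12d_1d_2+12d_2d_3-6d_1^2\big]=-4974 .$$

Their ratio is $-829/207$, which proves part (a).

For part (b), assign the position $x=i$ to type I and $x=o$ to types II and III. Multiply each amplitude by $g(x-s)$. In lattice coordinates, $g(x)=\sin(\pi x_1/m)\sin(\pi x_2/m)$ on $[0,m]^2$ and $g=0$ elsewhere. Integrate the energy and the squared norm over shifts $s$ in one three-site cell, and use

$$\int g(x)g(x-u)\,dx=\|g\|^2-\tfrac12\|g-g(\cdot-u)\|^2\ge\|g\|^2-\tfrac12\|u\cdot\nabla g\|^2 .$$

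Only I–I and I–II hops change $x$. Along each of the three bond directions $u$, their products sum to $-(441+294)=-735$. The three values of $\|u\cdot\nabla g\|^2/\|g\|^2$ are $\pi^2/m^2$, $\pi^2/m^2$ and $2\pi^2/m^2$. Some shift therefore has energy at most

$$-\frac{829}{207}+\frac{735}{1242}\,\frac{4\pi^2}{m^2}<-\frac{829}{207}+\frac{23.4}{m^2}.$$

All modified sites lie in an $(m+2)\times(m+2)$ block. ∎

### Strong-coupling transformation

We use the standard transformation of Ref. [18] and bound its errors. Split the hopping as $K+K_d+K_++K_-$, where $K_d$ moves doublons and $K_\pm$ changes $D$ by $\pm1$. Set

$$A=\frac{K_+-K_-}{U},\qquad H'=e^AHe^{-A},\qquad H_J=-J\sum_{\langle jk\rangle}\Pi_{jk}.$$

Since $[A,UD]=-K_+-K_-$, Taylor's formula gives

$$H'=UD+K+K_d+[A,K+K_d]+U^{-1}[K_+,K_-]+\mathcal R .$$

The norm of $\mathcal R$ is bounded by double commutators of $A$ with hopping terms. These are sums of $O(N)$ local terms, so $\|\mathcal R\|\le\kappa N/U^2$. The other terms are controlled as follows.

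1. Bond by bond, $\pm K_d\le6D$ and $\pm K\le6N_h$.
2. The commutator $[A,K+K_d]$ is a sum of $O(N)$ local terms $Y+Y^\dagger$, where $\|Y\|\le\kappa/U$ and $Y$ creates a doublon. Let $\Theta$ project onto states with a doublon in the support of $Y$. Then $Y=\Theta Y$, so $\pm(Y+Y^\dagger)\le\Theta+Y^\dagger Y$. The sum is bounded by $\kappa(D+N/U^2)$.
3. Each local term of $U^{-1}[K_+,K_-]$ conserves the hole and doublon numbers on its support. If the support is singly occupied, only creation and annihilation of a pair on the same bond contribute, giving $-J\Pi_{jk}$. Hence $\pm(U^{-1}[K_+,K_-]-H_J)\le\kappa(N_h+D)/U$.

Using $N/U^2\le\eta M$, we obtain for small $\eta$

$$\pm\,(H'-K-H_J-UD)\le\kappa(D+\eta M).\tag{2}$$

Let $\rho'$ be the Gibbs state of $H'$, with expectations $\langle\cdot\rangle'$. Let $P$ be $h_i$, or $h_i$ times the singlet or triplet projector on $jk$. Then $\|e^APe^{-A}-P\|\le\|[A,P]\|\le\kappa/U$. The triangle inequality for Hilbert–Schmidt norms gives

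$$\big|\langle P\rangle^{1/2}-\langle P\rangle'^{\,1/2}\big|\le\kappa\sqrt{\eta\delta}.$$

If $\langle D\rangle'\le M$, then $\langle P\rangle'\le2\delta$, and so

$$|\langle P\rangle-\langle P\rangle'|\le\kappa\sqrt\eta\,\delta .\tag{3}$$

### Free-energy bounds and proof of Theorem 1

The state $\rho'$ minimizes $\mathcal F(\sigma)=\operatorname{tr}\sigma H'-T\mathcal S(\sigma)$, where $\mathcal S$ is the entropy. Let $F_0$ be the free energy of $H_J$ with all sites singly occupied. In this subsection, $o(1)$ denotes a quantity that vanishes as $L\to\infty$ and then $\eta\to0$, at fixed block size and uniformly for bounded $T$. The case $T=0$ follows by taking $T\to0$ at finite $L$.

**Upper bound.** Fit $N_b=\lfloor L/\ell\rfloor^2$ disjoint blocks of $v=\ell^2$ sites into the lattice. Choose $M$ of them uniformly at random. Put a one-hole state $\gamma$ without doublons in each chosen block. On the remaining sites, put the marginal of the Gibbs state of $H_J$.

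Hopping between blocks has zero expectation. The exchange energy rises by at most $6vJM$. By subadditivity, the marginal loses at most $Mv\ln2$ of entropy. Different choices of blocks are orthogonal, and they add the entropy

$$\ln\binom{N_b}{M}\ge M\ln\frac{e(1-v\delta)}{v\delta}-o(N).$$

Let $K_b$ be the hopping inside a block, and put $F_*=F_0+MT\ln(2\delta/e)$. Equation (2) gives

$$\mathcal F(\rho')\le F_*+M\big[\operatorname{tr}\gamma K_b-T\mathcal S(\gamma)+T\ln(v2^{v-1})+o(1)\big].\tag{4}$$

**Lower bound.** For any number-conserving $G$ and any $\zeta>0$, the Gibbs variational principle gives

$$\langle G\rangle'-T\mathcal S(\rho')\ge-T\ln\operatorname{Tr}\big(e^{-G/T}\zeta^{N_h-D}\big)+MT\ln\zeta,\tag{5}$$

with the trace over Fock space.

If $q$ specified sites are removed, the spin trace of $e^{-H_J/T}$ on the others is at most $2^{-q}e^{-F_0/T}$. Indeed, adding free spins multiplies the trace by $2^q$, and restoring their bonds can only lower $H_J$. For $G=H_J+UD/2$, the trace in Eq. (5) is therefore at most

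$$e^{-F_0/T}\Big(1+\frac\zeta2+\frac{e^{-U/2T}}{2\zeta}\Big)^N .$$

Take $\zeta=2\delta$. Since $\delta^{-2}e^{-U/2T}\le U^4e^{-U/2T}=o(1)$, the right side of Eq. (5) is at least $F_*-M\,o(1)$.

For large $U$, Eq. (2) gives $H'\ge K+G+UD/4-\kappa\eta M$. Now use Eq. (4) with a pure state $\gamma$ of energy $E_b$. The term $F_*$ cancels, leaving

$$\langle K\rangle'+\tfrac U4\langle D\rangle'\le M\big[E_b+T\ln(v2^{v-1})+o(1)\big].\tag{6}$$

Because $K\ge-6(M+D)$, this implies $\langle D\rangle'=M\,o(1)$. Equation (3) therefore applies.

**Conclusion.** Take $m=100$ in Proposition 2, so that $E_b<-4.002$. For sufficiently small $T$ and $\eta$, Eq. (6) gives $\langle K\rangle'\le-4.001\,M$. Equations (1) and (3) then yield the first two claims of Theorem 1.

At $U=\infty$ no asymptotics in $\eta$ are needed. We compare the same trial state with the maximal entropy $\ln\big[\binom NM2^{N-M}\big]$. Using $\binom NM\le(eN/M)^M$ and $\binom{N_b}M\ge(N_b/M)^M$, we find for $v\delta<1$ and $L\to\infty$

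$$\langle K\rangle/M\le E_b+T\big[(v-1)\ln2+\ln(ev)\big].$$

For $m=14$ we have $v=256$ and $E_b\le-3.8854$, and the bracket is below $183.4$. Thus $T\le1/1400$ gives $\langle K\rangle/M\le-3.7544$, to four decimals. Without rounding, $E_b\le-829/207+23.4/196$ and the bracket is below $183.3$, which give $\langle K\rangle/M<-3.75451$. Equation (1) then gives $B\le-0.002$. ∎

### Dilute limit at fixed temperature

A formal reduction to one hole at first order in the density appears in Ref. [19]. We obtain the limit by bounding the free energy in a source field. Fix $T>0$, $\ell$ and $|\lambda|\le1$. The $O(\ell L)$ sites outside the blocks change the free energies below by $o(N)$, so we may assume that the blocks tile the lattice.

Each term of $K-\lambda W$ that crosses a block boundary is bounded by hole projectors on boundary sites. Hence

$$K-\lambda W\ge\sum_bG_b,\qquad G_b=K_b-\lambda W_b-\kappa\sum_{i\in\partial b}h_i ,$$

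where $W_b$ contains the terms inside block $b$. Let $z_\ell$ and $\tilde z_\ell(\lambda)$ be the traces of $e^{-K_b/T}$ and $e^{-G_b/T}$ over one-hole block states without doublons, each divided by the dimension $v2^{v-1}$.

Apply Eq. (5) to $G=\sum_bG_b+H_J+UD/2$, which conserves the hole and doublon numbers of every block. In each sector, delete the exchange bonds touching any block that contains a hole or a doublon. This costs at most $6vJ$ per such block, and the trace then factorizes. The removed-site bound shows that the full trace is at most $e^{-F_0/T}(1+\xi)^{N_b}$, where

$$\xi=e^{6vJ/T}\Big[\frac v2\,\zeta\,\tilde z_\ell(\lambda)+O(\zeta^2)+O\big(e^{-U/2T}/\zeta\big)\Big].$$

The first term comes from one hole, the second from several holes, and the third from sectors with doublons. The implied constants depend only on $\ell$ and $T$.

Choosing $\zeta=2\delta/\tilde z_\ell(\lambda)$ gives $N_b\xi=M(1+o(1))$. By Eq. (2),

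$$\mathcal F(\rho')-\lambda\langle W\rangle'\ge F_*-M\big[T\ln\tilde z_\ell(\lambda)+o(1)\big].$$

If $\gamma$ is the block Gibbs state, the bracket in Eq. (4) equals $-T\ln z_\ell+o(1)$. Subtracting and using Eq. (3), we obtain

$$\limsup_{\eta\to0}\lambda B\le T\ln\big[\tilde z_\ell(\lambda)/z_\ell\big].$$

The one-hole operators are bounded uniformly in $\ell$. At order $n$ of the exponential series, only starting sites within distance $n+1$ of the boundary are affected by it. Dominated convergence therefore gives, as $\ell\to\infty$,

$$\tilde z_\ell(\lambda)\to z(\lambda):=\tau\big(e^{-(K-\lambda W)/T}\big),\qquad z_\ell\to z(0)>0 .$$

The function $z$ is analytic. Order by order, $\tau$ equals the normalized trace on a large torus, so it is cyclic and $Tz'(0)/z(0)=\Gamma(T)$. Dividing by $\lambda$ and letting $\lambda\to0$ from both sides proves $B\to\Gamma(T)$.

It remains to treat the disconnected term. Equations (2) and (4), with $F_0\le-NT\ln2$, show that the entropy per site is at least $\ln2-o(1)$. The original Gibbs state has the same entropy as $\rho'$. Subadditivity over disjoint bonds gives each bond an entropy of at least $2\ln2-o(1)$.

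The hole and doublon densities tend to zero, so the state of a bond tends to the maximally mixed state of two spins. Thus $\langle S^z_jS^z_k\rangle\to0$. Also $\langle h_i\rangle/\delta\to1$ by Eq. (3). This proves $C\to\Gamma(T)$.

The low-temperature claims of Theorem 2 now follow from Theorem 1. The convergence proof did not use the sign of the hopping. By a particle–hole transformation it also applies to doublons, with $K$ replaced by $-K$.

### Loop expansion

We use the path representation of Refs. [3,4,20]. A closed walk of $n$ steps from the origin induces a permutation $\pi$ of the spins. Let $|\pi|$ be the sum, over its cycles, of the cycle length minus one. Each step is a transposition, so $|\pi|\equiv n\pmod2$.

Only spin configurations that are constant on cycles contribute to $\tau$, and they form a fraction $2^{-|\pi|}$ of all configurations. On them, $S^z_jS^z_k$ averages to one if $j$ and $k$ lie in the same cycle, and to zero otherwise. Let $f(\pi)$ count the bonds of the hexagon around the origin whose ends lie in one cycle. With $\beta=1/T$,

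$$\tau(We^{-\beta K})=\sum_{n\ge3}\frac{(-\beta)^n}{n!}\,\nu_n,\qquad\nu_n=\sum_{\text{closed }n\text{-step walks}}2^{-|\pi|}\,\frac{f(\pi)}6\ \ge0 .$$

For doublons the factor $(-1)^n$ is absent. Since $\nu_3=1$, their correlator is positive at all temperatures. For holes we bound odd orders from below and even orders from above.

Let $\theta_{n,r}$ count $n$-step walks between two fixed vertices at distance $r$ on the six-regular tree. These numbers obey

$$\theta_{0,r}=\delta_{r0},\qquad\theta_{n+1,0}=6\theta_{n,1},\qquad\theta_{n+1,r}=\theta_{n,r-1}+5\theta_{n,r+1}\quad(r\ge1).$$

Erasing an immediate reversal does not change $\pi$. Each of the twelve oriented triangles at the origin has weight $1/12$, and $\theta_{n,3}$ walks reduce to it. Hence $\nu_n\ge\theta_{n,3}$ for odd $n$.

For even $n$, a walk with $\pi$ equal to the identity has weight zero. If $|\pi|=2$, then $\pi$ is a three-cycle or two disjoint transpositions. In that case $f\le2$ and the weight is at most $1/12$. If $|\pi|\ge4$, the weight is at most $1/16$. Therefore

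$$\nu_n\le\frac{w_n-\theta_{n,0}}{12},\qquad w_n=\sum_{p=0}^n\binom np(-2)^{n-p}\sum_{q=0}^p\binom pq^3 .$$

Here $w_n$, the number of closed walks, is the constant term of $[(1+x)(1+y)(1+1/xy)-2]^n$.

Set $\beta_0=10/9$ and $a_n=(-1)^{n+1}\nu_n\beta_0^n/n!$. The bounds are as follows, with the last column rounded downward.

| $n$ | Bound on $\nu_n$ | Lower bound on $a_n$ |
|---|---|---|
| 3 | $\ge1$ | $+0.228$ |
| 4 | $\le(90-66)/12$ | $-0.128$ |
| 5 | $\ge21$ | $+0.296$ |
| 6 | $\le(2040-876)/12$ | $-0.254$ |
| 7 | $\ge381$ | $+0.158$ |
| 8 | $\le(54810-12786)/12$ | $-0.202$ |
| 9 | $\ge6716$ | $+0.047$ |
| 10 | $\le(1588356-197796)/12$ | $-0.092$ |

The remaining odd terms are nonnegative. For even $n$ we have $w_{n+2}\le36w_n$, because the adjacency operator has norm 6. The remaining even terms thus have total magnitude at most

$$\frac{3w_{10}\,\beta_0^{12}}{12!}\Big(1-\frac{36\beta_0^2}{13\cdot14}\Big)^{-1}<0.047 .$$

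Every partial sum $\sum_{n=3}^pa_n$ is therefore at least $0.006$. Summation by parts gives, for $0<\beta\le\beta_0$,

$$-\tau(We^{-\beta K})=\sum_{n\ge3}a_n(\beta/\beta_0)^n\ge0.006\,(\beta/\beta_0)^3>0 .$$

Hence $\Gamma(T)<0$ for all $T\ge0.9$, which completes the proof of Theorem 2. ∎
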